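\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[title]{appendix}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\oV}{\overline{V}}
\newcommand{\uV}{\underline{V}}

\begin{document}
\title{Relational Communication with Random Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the optimal equilibria, pure or mixed, of a repeated sender--receiver game with voluntary transfers. They solve a monotone persuasion problem for every receiver, prior, and discount factor if and only if the cross partial derivative of the sender's payoff is independent of the decision. For a given pair of players, two conditions on risk attitudes suffice. Without them, random decisions can capture almost the whole value of information while monotone communication captures almost none of it. We also extend the optimality of pooling high-conflict states beyond quadratic payoffs.

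\bigskip
\noindent\textbf{JEL Classification:} C73, D82, D83
\end{abstract}

\section{Introduction}

An adviser and a decision-maker who meet repeatedly can use informal payments both to make advice credible and to reward cooperative decisions. \citet{KL}, henceforth KL, show that the best such arrangement in pure strategies solves a \emph{monotone persuasion} problem: the sender reveals an interval containing the state, and the intervals are chosen to maximize the joint payoff. They solve this problem for quadratic payoffs. We ask how far these results extend when the players may randomize and payoffs are general.

To see why randomization may matter, think of a regulator who consults an industry expert. On learning that the state is very bad, she would take a drastic measure that harms the industry far more than it benefits her. To prevent this, very bad states must be pooled with very good ones. If each message leads to a sure decision, all states in between must join the pool, and nothing is communicated. Now let the regulator answer one message with a gamble. If the gamble appeals to the expert only at the two extremes, the extremes can be pooled while ordinary states are reported truthfully.

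We first characterize optimal equilibria without the restriction to pure strategies (Proposition~\ref{p:eq}). They solve a static problem in which the sender selects a lottery from a priced menu and the receiver is willing to take every decision that the lottery may call for.

We then show that this problem reduces to monotone persuasion under two conditions on risk attitudes (Proposition~\ref{p:pure}). The conditions allow non-monotone communication to be incentive compatible. But each lottery can then be replaced by a sure decision in a way that restores monotonicity, respects the receiver's incentives, and raises the joint payoff in every state.

Our main result identifies the senders for whom the reduction is valid against every receiver (Proposition~\ref{p:iff}). They are exactly those whose cross partial derivative does not depend on the decision. KL state in a footnote that a multiplicatively separable cross partial is enough. That statement is correct in the case just described, which includes their quadratic model, and it fails for every other separable sender.

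The gain from randomization can be as large as the value of information itself (Proposition~\ref{p:gap}). For a slightly perturbed quadratic sender and any prior, there is a receiver with whom mixed strategies nearly attain the first best, while monotone communication does barely better than an uninformed decision.

Finally, we return to the shape of optimal communication (Proposition~\ref{p:pool}). If the receiver is downward-biased and highly responsive, in a sense that extends KL's, then all high-conflict states are pooled together with some adjacent low-conflict states, and the remaining states are separated. Payoffs need not depend on beliefs only through a posterior mean.

\subsection{Related Literature}

The model is KL's. Our Propositions~\ref{p:eq}--\ref{p:gap} extend their Proposition 2 and determine its limits, and Section~\ref{s:pool} extends their Corollary 3 and Proposition 4.\footnote{We refer to the version dated December 2020, arXiv:1901.05645. The statement about mixed strategies is in the footnote that closes its Section 3.2. That footnote also observes that mixing by the sender alone has no value.} Our treatment of the repeated game adapts their construction, which draws on \citet{Levin} and \citet{GK}.

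Monotone persuasion is studied by \citet{Rayo}, \citet{Mensch}, \citet{OR}, and \citet{KLZ}. When payoffs depend on the posterior mean, \citet{KMZ} give conditions for censorship to be optimal, and \citet{KLZ} solve cases in which the monotonicity constraint binds. The latter paper improves signals by merging and splitting messages, a method that we use in Section~\ref{s:pool}. Results on unrestricted persuasion do not settle our problem: with nonlinear payoffs, optimal unrestricted signals typically pool pairs of states rather than intervals \citep{KCW}.

Lotteries are a familiar screening device. \citet{MR} and \citet{Jullien} rule them out by conditions on risk attitudes, and our condition (B) below is of this kind. \citet{Strausz} shows that they can help when the best deterministic mechanism involves bunching, and \citet{GL} give a local test. \citet{KLR} show that single crossing over lotteries is a demanding property. In our model information rents are costless, so lotteries matter only through the beliefs that they allow the sender to convey. Single crossing over lotteries turns out to be neither necessary nor sufficient for monotone communication to be optimal. The proof of Proposition~\ref{p:pure} combines the comparison of certainty equivalents in \citet{Pratt} with an envelope construction related to \citet{Rochet} and to ironing \citep{Myerson,Toikka}.

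\section{Model}\label{s:model}

\subsection{Setup}

A sender ($S$) and a receiver ($R$) interact in infinitely many periods and share a discount factor $\delta\in[0,1)$. Each period has a new state $\theta\in[0,1]$, drawn independently from a prior $F$ with a strictly positive density. A decision $d\in\R$ gives player $i$ the payoff $u_i(d,\theta)$, and $u=u_S+u_R$ is the joint payoff. Subscripts $d$ and $\theta$ denote partial derivatives. We maintain the assumptions of \citet{CS}.

\begin{assumption}\label{a:cs}
Each $u_i$ is twice continuously differentiable, with $\partial^2u_i/\partial d^2<0$ and $\partial^2u_i/\partial d\partial\theta>0$, and $u_i(\cdot,\theta)$ has a maximizer $\rho_i(\theta)$ for every $\theta$.
\end{assumption}

A period has four steps. First, the players make ex-ante payments. Second, the sender privately learns $\theta$, sends a message from an uncountable standard Borel space, and makes an interim payment. Third, the receiver makes an interim payment and takes a decision. Fourth, the players make ex-post payments. Each payment is a nonnegative amount that the payer chooses and the other player receives. Payoffs are quasi-linear and are expressed as discounted averages. All actions are public, and the receiver observes neither the state nor her payoff.

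An \emph{equilibrium} is a perfect Bayesian equilibrium in behavior strategies that depend on the public history and, for the sender, on the current state. We require the prescribed decisions and payments, on and off the path, to lie in a bounded set, which may depend on the equilibrium.\footnote{KL impose such bounds in their Appendix A. The bounds exclude infinite hierarchies of ever larger threats.} An equilibrium is \emph{optimal} if no equilibrium Pareto dominates it.

\medskip
\emph{Conventions.} We write $m$ for a belief about the state and $q$ for a lottery over decisions, and we extend payoffs to both by taking expectations. States and decisions are identified with point masses. The maximizers of $u_i(\cdot,m)$ and $u(\cdot,m)$ are $\rho_i(m)$ and $\rho_{FB}(m)$. We write $m\prec m'$ if $m'\neq m$ and $m'$ first-order stochastically dominates $m$. Finally, let
\[
g(d,\theta)=\frac{\partial u_S}{\partial\theta}(d,\theta)\qquad\text{and}\qquad\kappa(d,\theta)=\frac{\partial^2u_S}{\partial d\partial\theta}(d,\theta).
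\]

\subsection{Monotone Persuasion}

The receiver's temptation to deviate from $d$ is $w(d,m)=u_R(\rho_R(m),m)-u_R(d,m)$. If she can be offered a reward of at most $\lambda\geq0$, the enforceable decisions and the second-best decision are
\[
D_\lambda(m)=\{d:w(d,m)\leq\lambda\}\qquad\text{and}\qquad\rho_*(m)=\arg\max_{d\in D_\lambda(m)}u(d,m).
\]
Let $u_*(m)=u(\rho_*(m),m)$. Proofs omitted from the text are in the appendices.

\begin{lemma}\label{l:basic}
The set $D_\lambda(m)$ is an interval $[\rho_-(m),\rho_+(m)]$ contained in $K_\lambda=[\rho_-(0),\rho_+(1)]$. The functions $\rho_-$, $\rho_+$, $\rho_{FB}$, and $\rho_*$ are nondecreasing in $m$, weakly continuous, and Lipschitz in total variation. A decision that is enforceable at each belief in a family is enforceable at any average of these beliefs.
\end{lemma}

A \emph{monotone} message rule $\mu$ partitions $[0,1]$ into singletons and nondegenerate intervals, which we call pools. Let $\mu(\theta)$ be the belief induced by the message containing $\theta$. The monotone persuasion problem is
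\begin{equation}\label{e:M}
M(\lambda)=\max_{\mu\text{ monotone}}\E[u_*(\mu(\theta))].
\end{equation}
KL's Proposition 2 states that, among pure-strategy equilibria, a stationary optimal one induces the decision $\rho_*(\mu(\theta))$ for a solution $\mu$ of \eqref{e:M}, where $\lambda$ is the net discounted surplus of the relationship.

\section{Equilibrium}\label{s:eq}

\subsection{Implementability}

Play within a period induces a \emph{scheme}: a joint distribution $\pi$ of the state $\theta\sim F$ and the lottery $q$ with which the receiver answers the sender. Let $m_q$ be the distribution of $\theta$ given $q$. A scheme is \emph{feasible at $\lambda$} if it meets two conditions. The receiver's condition is
\begin{equation}\label{e:E}
q(D_\lambda(m_q))=1\quad\text{almost surely}.
\end{equation}
The sender's condition is that, for some continuous function $U$,
\begin{equation}\label{e:IC}
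u_S(q,\theta)-U(\theta)=p(q)\quad\text{almost surely, where}\quad p(q)=\max_{s\in[0,1]}\{u_S(q,s)-U(s)\}.
\end{equation}
Thus the sender chooses optimally when lottery $q$ has price $p(q)$, and he obtains $U(\theta)$. Let
\begin{equation}\label{e:V}
\oV(\lambda)=\max\{\E_\pi[u(q,\theta)]:\pi\text{ is feasible at }\lambda\}.
\end{equation}

A sender who pays nothing still induces some enforceable lottery. Accordingly, let $\uV(\lambda)$ be the minimum of $\E[U(\theta)]$ over pairs $(\pi,U)$ that satisfy \eqref{e:E}, \eqref{e:IC}, and
\begin{equation}\label{e:P}
U\geq u_S(q^P,\cdot)\quad\text{for some $q^P$ and $m^P$ with }q^P(D_\lambda(m^P))=1.
\end{equation}
Call a scheme \emph{deterministic} if $q$ is almost surely degenerate.

\begin{lemma}\label{l:static}
The extrema defining $\oV$, $\uV$, and $M$ are attained. A deterministic scheme with bounded decisions satisfies \eqref{e:IC} if and only if the decision is almost surely a nondecreasing function of the state. The best deterministic feasible schemes are those with decision $\rho_*(\mu(\theta))$, where $\mu$ solves \eqref{e:M}.
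\end{lemma}

The receiver can always secure $v_R^0=\max_du_R(d,F)$. Define
\begin{equation}\label{e:L}
Z(\lambda)=\oV(\lambda)-\uV(\lambda)-v_R^0\qquad\text{and}\qquad L=\sup\Big\{\lambda\geq0:\lambda\leq\frac{\delta}{1-\delta}Z(\lambda)\Big\}.
\end{equation}

\begin{proposition}\label{p:eq}
If $L=\infty$, optimal equilibria exist and induce the first-best decision almost surely. If $L<\infty$, then:
\begin{enumerate}
\item The best joint payoff and the worst individual payoffs in equilibrium are $\overline v=\oV(L)$, $\underline v_S=\uV(L)$, and $\underline v_R=v_R^0$. Moreover, $L=\frac{\delta}{1-\delta}(\overline v-\underline v_S-\underline v_R)$.
\item Every solution of \eqref{e:V} at $L$ is played in an optimal equilibrium that is stationary on the path. Every optimal equilibrium almost surely plays such a solution in each period.
\end{enumerate}
\end{proposition}

An ex-post bonus compensates the receiver for her temptation up to the amount $L$. She is then indifferent among all enforceable decisions, so she is willing to randomize even though her randomization cannot be monitored. Interim payments collect the prices $p(q)$.

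We say that \emph{the monotone characterization holds} if every optimal equilibrium almost surely induces, in each period, the decision $\rho_*(\mu(\theta))$ for a solution $\mu$ of \eqref{e:M} at $L$. This is automatic when $L=\infty$, in which case $\rho_*=\rho_{FB}$. We say that \emph{randomization is valuable} if $L<\infty$ and $\oV(L)>M(L)$. In that case no optimal equilibrium has deterministic decisions, and none has monotone communication.

\subsection{Optimality}

The sender's incentives depend on a lottery through the expectation of the increasing function $g(\cdot,\theta)$. We therefore treat $g(\cdot,\theta)$ as a utility function and consider two conditions.
\begin{itemize}
\item[(A)] For all $\theta<\theta'$, the ratio $\kappa(d,\theta')/\kappa(d,\theta)$ is nonincreasing in $d$.
\item[(B)] For all $\theta$ and $s$, the ratio $u_d(d,\theta)/\kappa(d,s)$ is strictly decreasing in $d$.
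\end{itemize}
Condition (A) says that $g(\cdot,\theta)$ is more risk-averse at higher states. Condition (B) says that the joint payoff is strictly concave when the decision is measured in units of $g(\cdot,s)$.

\begin{proposition}\label{p:pure}
If $L<\infty$ and (A) and (B) hold for $d\in K_L$, then the monotone characterization holds.
\end{proposition}

\begin{proof}
Let $(\pi,U)$ satisfy \eqref{e:E} and \eqref{e:IC} at $L$. We construct a deterministic feasible scheme that is strictly better unless $\pi$ is deterministic. The result then follows from Lemma~\ref{l:static} and Proposition~\ref{p:eq}.

For a lottery $q$ on $K_L$, define the certainty equivalent $e(q,s)$ by $g(e(q,s),s)=g(q,s)$. It is continuous and lies in the convex hull of the support of $q$. By (A), $g(\cdot,s')$ is an increasing concave transformation of $g(\cdot,s)$ when $s<s'$, so $e(q,s)$ is nonincreasing in $s$ by Jensen's inequality. Likewise, (B) gives
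\begin{equation}\label{e:jensen}
u(e(q,s),\theta)\geq u(q,\theta)\quad\text{for all $s$ and $\theta$, strictly if $q$ is nondegenerate}.
\end{equation}

It remains to choose $s$ for each lottery so that decisions become monotone. For $d\in K_L$, let $I(d)$ be the convex hull of $\arg\max_s\{u_S(d,s)-U(s)\}$. This correspondence has a closed graph. Because $\kappa>0$,
\begin{equation}\label{e:order}
d<d'\quad\Longrightarrow\quad\max I(d)\leq\min I(d').
\end{equation}
The correspondence $d\mapsto\{e(q,s):s\in I(d)\}$ has a closed graph, and its values are intervals in $K_L$. By Kakutani's theorem, there is a decision $d(q)$ such that
\[
d(q)=e(q,s)\quad\text{for some }s\in I(d(q)).
\]
This decision is unique by \eqref{e:order} and the monotonicity of $e(q,\cdot)$. Having a closed graph, $d(\cdot)$ is continuous.

We claim that $\theta\in I(d(q))$ whenever $(\theta,q)$ satisfies the equality in \eqref{e:IC}. Write $d=d(q)$ and $I(d)=[a,b]$, and suppose that $\theta>b$. For all $t\geq b$ we have $e(q,t)\leq d$, and so $g(q,t)\leq g(d,t)$. Integrating over $[b,\theta]$ and using \eqref{e:IC} gives
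\[
u_S(d,\theta)-u_S(d,b)\geq u_S(q,\theta)-u_S(q,b)\geq U(\theta)-U(b).
\]
Since $b$ maximizes $u_S(d,\cdot)-U$, so does $\theta$, which contradicts $\theta>b$. The case $\theta<a$ is symmetric.

Now replace each $q$ by $d(q)$. By \eqref{e:order}, only countably many states belong to $I(d)$ for more than one $d$. The claim and \eqref{e:order} therefore make the new decision almost surely a nondecreasing function of the state, so \eqref{e:IC} holds by Lemma~\ref{l:static}. Moreover, $d(q)$ lies in the interval $D_L(m_q)$. The belief given the new decision is an average of such beliefs $m_q$, so \eqref{e:E} holds by Lemma~\ref{l:basic}. The payoff comparison follows from \eqref{e:jensen}.
\end{proof}

If $\kappa$ is independent of $d$, both conditions hold automatically. If $\kappa(d,\theta)=\beta'(\theta)\gamma'(d)$, then (A) holds, and (B) requires the joint payoff to be strictly concave in $\gamma(d)$.

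The proposition also covers non-separable senders. For example, let $u_i=-a_i\cosh(d-\rho_i(\theta))$, with any weights $a_i>0$ and any smooth $\rho_i$ with $\rho_i'>0$. Then (A) holds because $\kappa_d/\kappa=\tanh(d-\rho_S(\theta))$ decreases in $\theta$. Condition (B) holds because $\sinh(d-x)/\cosh(d-y)$ has the positive derivative $\cosh(x-y)/\cosh^2(d-y)$. The monotone characterization therefore holds for every prior and discount factor. Yet single crossing over priced lotteries fails: the sender's gain from a nondegenerate $q$ over the sure decision $e(q,s)$ has a strict peak at $\theta=s$.

\section{Valuable Randomization}\label{s:rand}

\subsection{An Exact Condition}

We now determine when the monotone characterization needs no condition on the receiver beyond Assumption~\ref{a:cs}.

\begin{proposition}\label{p:iff}
Fix $u_S$. If $\kappa(d,\theta)$ is independent of $d$, then the monotone characterization holds for every $u_R$, $F$, and $\delta$. Otherwise, randomization is valuable for some $u_R$, $F$, and $\delta$.
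\end{proposition}

The first part follows from Proposition~\ref{p:pure} and was stated by KL. The second part applies, in particular, whenever $\kappa=\beta'(\theta)\gamma'(d)$ with $\gamma$ not affine. For such a sender, higher states do induce weakly higher expectations of $\gamma(d)$, as KL observe. But distinct lotteries may share the same expectation. At suitable prices the sender is indifferent between them in every state, so he can use them to convey non-monotone information. For instance, if $u_S=d-e^{d-\theta}$, this is true of any two lotteries with the same mean of $e^d$.

The proof rests on a lemma that turns a non-monotone scheme into a game in which monotone communication is useless. Call $h(d,\theta)$ \emph{admissible} if it is twice continuously differentiable, is concave and nonincreasing in $d$, has $h_{d\theta}\geq0$, and vanishes for all $d$ below some constant.

\begin{lemma}\label{l:embed}
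Fix $u_S$, $F$, and an admissible $h$, and let $u^0=u_S+h$. Let $\pi$ be a scheme with bounded decisions that satisfies \eqref{e:IC}. Suppose that $\E[\phi(\theta)|q]=0$ almost surely for some nonconstant, nondecreasing, twice continuously differentiable $\phi$. Then there are receiver payoffs $u_R^n$ satisfying Assumption~\ref{a:cs} and discount factors $\delta_n\in(0,1)$ such that $L_n<\infty$ and
\[
\liminf_{n}\oV_n(L_n)\geq\E_\pi[u^0(q,\theta)],\qquad\limsup_{n}M_n(L_n)\leq\max_du^0(d,F).
\]
\end{lemma}

Over ordinary decisions, the receiver in this construction has approximately the payoff $h$. But if her expectation of $\phi(\theta)$ is appreciably negative, she takes a very low decision that is disastrous for the sender. Every monotone rule that is far from complete pooling sometimes lowers this expectation appreciably, whereas $\pi$ never changes it. To prove Proposition~\ref{p:iff}, we use the dependence of $\kappa$ on $d$ to find a two-message scheme that leaves the expectation of some $\phi$ unchanged and still beats every constant decision.

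\subsection{The Size of the Gain}

Let $v_{FB}=\E[\max_du(d,\theta)]$ and $v_{NI}=\max_du(d,F)$. The difference $v_{FB}-v_{NI}>0$ is the value of information to a planner who faces no incentive constraints.

\begin{proposition}\label{p:gap}
Let $0<\varepsilon\leq1/4$ and
\[
u_S(d,\theta)=\theta d-\frac{d^2}{2}-\varepsilon\,\theta(1-\theta)\sqrt{1+d^2}.
\]
For every $F$ and every $\eta>0$, there are $u_R$ and $\delta$ such that $L<\infty$, condition (B) holds on $\R$, and
\[
\frac{\oV(L)-v_{NI}}{v_{FB}-v_{NI}}\geq1-\eta,\qquad\frac{M(L)-v_{NI}}{v_{FB}-v_{NI}}\leq\eta.
\]
\end{proposition}

This is the regulator's situation from the Introduction. Here $g(\cdot,\theta)$ is concave at low states and convex at high states, contrary to (A). A wide gamble then attracts only the most extreme states on both sides. Its cost in risk is rarely incurred, and all other states are separated.

Neither condition can be dropped from Proposition~\ref{p:pure}. Proposition~\ref{p:gap} shows that (B) alone is insufficient. Proposition~\ref{p:iff}, applied to a separable sender, shows that (A) alone is insufficient.

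\section{Pooling with General Payoffs}\label{s:pool}

We now describe the solutions of \eqref{e:M} at $L<\infty$. Under (A) and (B), the description applies to all optimal equilibria, pure or mixed.

A belief $m$ is \emph{high-conflict} if $\rho_{FB}(m)\notin D_L(m)$, and \emph{low-conflict} otherwise. The receiver is \emph{downward-biased} if $\rho_R(m)\leq\rho_{FB}(m)$ for all $m$. She is \emph{highly responsive} if $u_*$ is strictly concave on each segment that joins two beliefs $m\prec m'$ and consists of high-conflict beliefs. No curvature is required between beliefs that are not ranked.

\begin{proposition}\label{p:pool}
Suppose that the receiver is downward-biased and highly responsive. The high-conflict states form a possibly empty interval with endpoints $0$ and $\theta_c$. Up to a null set, every solution of \eqref{e:M} pools the states below some $\theta_*$ and separates the rest. If $\theta_c\in(0,1)$, then $\theta_*>\theta_c$. Otherwise, $\theta_*=\theta_c$.
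\end{proposition}

A low-conflict pool can be improved by splitting off its highest states, and adjacent high-conflict messages can be improved by merging them. This leaves a single pool at the bottom. Concavity then makes it profitable to extend the pool past $\theta_c$, which is KL's over-pooling.

When the receiver has quadratic loss, there is a simple test that allows any sender and any preferred decisions.

\begin{corollary}\label{c:pool}
Let $u_R=a_R(\rho_R(\theta)d-d^2/2)$ with $a_R>0$. If
\begin{equation}\label{e:resp}
\rho_R'(\theta)>\frac{2u_{d\theta}(d,\theta)}{|u_{dd}(d,s)|}
\end{equation}
for all $d\in K_L$ and all $\theta$ and $s$, then the receiver is highly responsive. If the opposite weak inequality holds for all such $(d,\theta,s)$, then full separation solves \eqref{e:M}.
\end{corollary}

\begin{proof}
Here $\rho_\pm(m)=\int\rho_R\,\df m\pm\ell$, where $\ell=\sqrt{2L/a_R}$. For $m\prec m'$, let $m_t=(1-t)m+tm'$ and $\Gamma(\theta)=m([0,\theta])-m'([0,\theta])\geq0$. Fix $z\in[-\ell,\ell]$. The decision $d_t=\rho_R(m_t)+z$ has the constant derivative $\dot d=\int\rho_R'\Gamma\,\df\theta>0$, and
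\[
\frac{\df^2}{\df t^2}u(d_t,m_t)=\dot d\int_0^1\big[\rho_R'(\theta)u_{dd}(d_t,m_t)+2u_{d\theta}(d_t,\theta)\big]\Gamma(\theta)\,\df\theta.
\]
Under \eqref{e:resp} this is negative, and taking $z=\pm\ell$ gives the first claim. Under the opposite inequality, $u_*(m_t)$ is a maximum over $z$ of convex functions of $t$. Bisecting a pool then never lowers the joint payoff. Repeated bisection approaches full separation, and $u_*$ is continuous.
\end{proof}

If the sender also has quadratic loss, then (A) and (B) hold, and \eqref{e:resp} becomes $\rho_R'(\theta)>2\rho_{FB}'(\theta)$. KL's threshold and pooling structure thus survive when preferred decisions are nonlinear in the state, although $u_*$ then depends on two posterior moments.

\section{Conclusion}

Transfers let the sender commit to any monotone message rule, and random decisions may let him commit to more. The additional commitment is worthless against every receiver exactly when the sender's cross partial derivative is independent of the decision. For other senders it can account for almost the whole value of information.

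Some questions remain open. For a given pair of players, (A) and (B) are sufficient, but we do not have a condition that is also necessary. Our examples of valuable randomization use specially constructed receivers and small discount factors. Finally, Proposition~\ref{p:pool} does not cover a bias that changes sign.

\begin{appendices}

\section{Model and Equilibrium}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
The function $w$ is jointly continuous. It is strictly convex in $d$, with minimum zero at $\rho_R(m)$. Hence $D_\lambda(m)$ is a compact interval with weakly continuous endpoints. The maximizers $\rho_R$ and $\rho_{FB}$ are continuous and increasing by Assumption~\ref{a:cs}.

Let $m\prec m'$ and $d=\rho_+(m)$. Either $d\leq\rho_R(m')$, or supermodularity gives
\[
w(d,m')\leq u_R(\rho_R(m'),m)-u_R(d,m)\leq\lambda.
\]
In both cases $d\leq\rho_+(m')$. The argument for $\rho_-$ is symmetric. In particular, $D_\lambda(m)\subset K_\lambda$.

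The first-order conditions show that $\rho_R$ and $\rho_{FB}$ are Lipschitz, since second derivatives in $d$ are bounded away from zero on compact sets. If $\lambda=0$, then $\rho_\pm=\rho_R$. If $\lambda>0$, then $\rho_\pm$ are Lipschitz because $w$ is Lipschitz in $m$ on $K_\lambda$ and, by convexity, $|w_d|\geq\lambda/|K_\lambda|$ outside $D_\lambda(m)$. The function $\rho_*$ is the median of $\rho_-$, $\rho_{FB}$, and $\rho_+$, and so inherits these properties. The last claim holds because $w(d,\cdot)$ is a maximum of linear functions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:static}]
The constant decision $\rho_R(F)$ with $U=u_S(\rho_R(F),\cdot)$ satisfies \eqref{e:E}, \eqref{e:IC}, and \eqref{e:P}. So all three problems are feasible, and $Z(\lambda)\geq0$.

Feasible schemes are probability measures on the compact space $[0,1]\times\Delta(K_\lambda)$. Condition \eqref{e:E} is equivalent to
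\[
\E_\pi\Big[\int\chi(q,d)\big(u_R(r,\theta)-u_R(d,\theta)-\lambda\big)\,q(\df d)\Big]\leq0
\]
for all rational $r$ and all continuous $\chi\geq0$. It is therefore preserved under weak limits.

By continuity, the equality in \eqref{e:IC} holds throughout the support of $\pi$, which projects onto $[0,1]$. Thus $U=\max_{q\in Q}\{u_S(q,\cdot)-p(q)\}$, where $Q$ is the support of the distribution of $q$. So $U$ has a Lipschitz constant that depends only on $u_S$ and $K_\lambda$. Condition \eqref{e:IC} is equivalent to $\E_\pi[p(q)+U(\theta)-u_S(q,\theta)]=0$, which is preserved when $\pi$ converges weakly and $U$ converges uniformly. Condition \eqref{e:P} is also preserved, because
\[
\mathcal C=\Big\{(m,q):\int\max\{w(d,m)-\lambda,0\}\,q(\df d)=0\Big\}
\]
is compact. The Arzel\`a--Ascoli theorem now shows that $\oV$ and $\uV$ are attained. For $\oV$ we normalize $U(0)=0$, and for $\uV$ condition \eqref{e:P} bounds $U$ below. The deterministic schemes form a closed set, so a best deterministic feasible scheme also exists.

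If $(\theta,d)$ and $(\theta',d')$ satisfy the equality in \eqref{e:IC}, then $u_S(d,\theta)+u_S(d',\theta')\geq u_S(d,\theta')+u_S(d',\theta)$, so $(\theta-\theta')(d-d')\geq0$. As $F$ is atomless, the decision is almost surely a nondecreasing function of the state. Conversely, a bounded nondecreasing $d(\cdot)$ satisfies \eqref{e:IC} with $U(\theta)=\int_0^\theta g(d(s),s)\,\df s$.

The level sets of a deterministic feasible scheme thus form a monotone rule $\mu$. Its payoff is at most $\E[u_*(\mu(\theta))]$, with equality only if its decision is almost surely $\rho_*(\mu(\theta))$. Conversely, $\rho_*(\mu(\theta))$ defines a feasible scheme for each monotone $\mu$, by Lemma~\ref{l:basic}. This proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:eq}]
Let $c=\delta/(1-\delta)$. Call a finite $\lambda\geq0$ \emph{sustainable} if $\lambda\leq cZ(\lambda)$.

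\emph{Step 1: bounds.} Fix an equilibrium. Over all public histories at the start of a period, let $a$ be the supremum of the joint continuation payoff, and let $a_i$ be the infimum of player $i$'s continuation payoff. These are finite. Put $\lambda=c(a-a_S-a_R)$.

After a decision, let $y_i$ be player $i$'s expectation of net ex-post receipts plus $c$ times the continuation payoff. The current state is no longer payoff-relevant, so the sender's optimal value $y_S$ does not depend on it. Each player can refuse to pay, so $y_i\geq ca_i$. Also $y_S+y_R\leq ca$. Hence $y_R\in[ca_R,ca_R+\lambda]$, and a receiver with belief $m$ almost surely decides in $D_\lambda(m)$.

Now fix a history after the ex-ante payments. Each message--payment pair $x$ of the sender induces a belief $m_x$ and a lottery $q_x$ on $D_\lambda(m_x)$. In units of current payoffs, it gives him $u_S(q_x,\theta)-P(x)+ca_S$, where $P(x)$ is his expected net interim payment less the expectation of $y_S-ca_S$. Let $U(\theta)=\sup_x\{u_S(q_x,\theta)-P(x)\}$, which is Lipschitz. The sender's optimality gives \eqref{e:IC}. Averaging over the pairs $x$ that induce the same lottery gives \eqref{e:E}, by Lemma~\ref{l:basic}. A pair with no payment has $P(x)\leq0$, which gives \eqref{e:P}.

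Thus every scheme played is feasible at $\lambda$, and $a\leq\oV(\lambda)$. By paying nothing ex ante, the sender secures $(1-\delta)\uV(\lambda)+\delta a_S$, so $a_S\geq\uV(\lambda)$. By never paying and always choosing $\rho_R(F)$, the receiver secures $v_R^0$, so $a_R\geq v_R^0$. Therefore $\lambda$ is sustainable, and $\lambda\leq L$.

\emph{Step 2: construction.} Let $\lambda$ be sustainable, and drop it from the arguments of $\oV$, $\uV$, and $Z$. We support every payoff vector in
\[
\Sigma_\lambda=\{(v_S,v_R):v_S\geq\uV,\ v_R\geq v_R^0,\ v_S+v_R=\oV\}.
\]

For any feasible scheme, every $q\in Q$ has a belief $m$ with $(m,q)\in\mathcal C$, since $\mathcal C$ is compact. If we shift $U$ by a constant so that $\min_Qp=0$, then \eqref{e:P} holds with $q^P$ a cheapest lottery in $Q$. Let $(\pi_0,U_0)$ be any solution of \eqref{e:V}, normalized in this way. Let $(\pi_S,U_S)$ attain $\uV$. This pair also has $p\geq0$ on its set $Q$, since otherwise the normalization would lower $U_S$. For both pairs we may take $q^P$ to be supported on the endpoints of $D_\lambda(m^P)$, because a mean-preserving spread lowers $u_S(q^P,\cdot)$. By measurable selection on null sets, we may also assume that $(m_q,q)\in\mathcal C$ for every $q\in Q$, and that every state draws only lotteries that satisfy the equality in \eqref{e:IC}.

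Each pair defines the following \emph{protocol}. The sender draws $q$ from its conditional distribution given $\theta$, announces it, and pays
\[
t(q)=p(q)+\int(\lambda-w(d,m_q))\,q(\df d)\geq0.
\]
After a pair $(q,t(q))$ with $q\in Q$, the receiver believes $m_q$ and plays $q$. After any other pair, she believes $m^P$ and plays $q^P$. She pays nothing. Given her belief $m$ and decision $d$, the sender pays ex post
\[
T=cZ-\max\{\lambda-w(d,m),0\}\geq0.
\]
The continuation payoff is $(\oV-v_R^0,v_R^0)$ if he does so, and $(\uV,\oV-\uV)$ otherwise. Both vectors lie in $\Sigma_\lambda$.

Paying $T$ leaves the sender with $c\uV+\max\{\lambda-w(d,m),0\}\geq c\uV$, so he pays. The receiver's payoff from $d$ is a constant less $\max\{w(d,m),\lambda\}$, so all decisions in $D_\lambda(m)$ are optimal. The pair $(q,t(q))$ gives the sender $u_S(q,\theta)-p(q)+c\uV$. Any other pair gives him at most $u_S(q^P,\theta)+c\uV$, because $w=\lambda$ on the support of $q^P$. Both amounts are at most $U(\theta)+c\uV$, which he obtains by conforming.

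To deliver $(v_S,v_R)\in\Sigma_\lambda$, prescribe the protocol of $\pi_0$, preceded by the ex-ante payment from one player that divides $\oV$ as required. If the sender is the payer and deviates, switch for the current period to the protocol of $\pi_S$. This gives him at most $(1-\delta)(\uV+c\uV)=\uV$. If the receiver is the payer and deviates, switch forever to the equilibrium with no information and no payments. This gives her at most $v_R^0$. Other unrequested payments are ignored. No one-shot deviation is profitable. As conforming payoffs are bounded and stage payoffs from deviations are bounded above, this is an equilibrium. The equilibrium that delivers $(\oV-v_R^0,v_R^0)$ is stationary on the path.

\emph{Step 3: conclusion.} The function $\oV$ is nondecreasing and $\uV$ is nonincreasing, so $Z$ is nondecreasing. If $L<\infty$, it follows that $L$ is sustainable. Then $cZ(L)$ is sustainable too, so $L=cZ(L)$. By Step 1, every equilibrium payoff satisfies $v_S\geq\uV(L)$, $v_R\geq v_R^0$, and $v_S+v_R\leq\oV(L)$. By Step 2, the optimal payoffs are therefore exactly $\Sigma_L$. Every scheme played is feasible at $L$, so the joint payoff $\oV(L)$ requires a solution of \eqref{e:V} almost surely in every period.

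If $L=\infty$, there are arbitrarily large sustainable $\lambda$, and the first-best scheme is feasible at all large $\lambda$. By Steps 1 and 2, every equilibrium is weakly dominated by one that attains the first best.
\end{proof}

\section{Valuable Randomization}

\begin{proof}[Proof of Lemma~\ref{l:embed}]
Let $J=[-j,j]$ contain $\rho_S([0,1])$ and all decisions used by $\pi$. Throughout, $n$ is large. Define
\begin{equation}\label{e:un}
u_R^n(d,\theta)=h(d,\theta)+n^{-1/2}\phi(\theta)d+n^{-3}(\theta d-d^2/2)-C_n(d).
\end{equation}
Here $C_n\geq0$ is convex, is twice continuously differentiable, and vanishes on $[-n,j]$. We choose it so that
\begin{equation}\label{e:wall}
u_R^n(\hat d,\theta)-u_R^n(d,\theta)\geq u_S(\hat d,F)-u_S(d,F)-1\quad\text{for all $d$ and $\theta$},
\end{equation}
where $\hat d$ is the point of $[-n,j]$ nearest to $d$. This asks $C_n$ to dominate a continuous function that equals $-1$ on $[-n,j]$. A sum $\sum_{k\geq0}a_k\max\{|d-\hat d|-k\zeta,0\}^3$ does so if $\zeta>0$ is small and the coefficients are large.

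The payoff $u_R^n$ satisfies Assumption~\ref{a:cs}. Let $u^n=u_S+u_R^n$. Then $u^n\to u^0$ uniformly on $J\times[0,1]$. By Assumption~\ref{a:cs}, $u_S\leq B-2a|d|$ for some $a,B>0$. As $h\leq0$, there are $\epsilon_n\to0$ with
\begin{equation}\label{e:bounds}
u_R^n\leq\epsilon_n|d|\qquad\text{and}\qquad u^n\leq u^0+\epsilon_n|d|\leq B-a|d|.
\end{equation}

\emph{Step 1: $\pi$ is feasible at $L_n$.} Let $\lambda_0=1+\max_{J\times[0,1]}|h|$ and $X_n=-u_S(-n,F)$, so that $X_n\to\infty$. Consider a belief $m$ under which $\phi$ has mean zero. By \eqref{e:un}, $u_R^n(\cdot,m)\leq n^{-3}/2$ everywhere, $u_R^n(\cdot,m)\geq1-\lambda_0-o(1)$ on $J$, and $u_R^n(-n,m)=O(1/n)$, uniformly in $m$. Hence $J\cup\{-n\}\subset D_{\lambda_0}(m)$.

This applies to almost every $m_q$ and to $F$. It follows that $\pi$ is feasible at $\lambda_0$ and that $v_R^0\to0$. The constant decision $-n$ is also feasible, so $\uV_n(\lambda_0)\leq-X_n$. Therefore $Z_n(\lambda_0)\geq X_n/2$. Choose $\delta_n$ so that
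\[
c_n=\frac{\delta_n}{1-\delta_n}=\frac{2\lambda_0}{X_n}.
\]
Then $L_n\geq\lambda_0$ by \eqref{e:L}.

\emph{Step 2: $L_n$ is bounded.} By concavity, $u_S(\cdot,F)\geq-X_n$ on $[-n,j]$. If $d\in D_\lambda(m)$ for any belief $m$, then \eqref{e:wall} gives $u_S(d,F)\geq-X_n-\lambda-1$. By \eqref{e:P}, the same lower bound applies to $\uV_n(\lambda)$. Since $\oV_n\leq B$, we obtain $Z_n(\lambda)\leq2X_n+\lambda$ for all $\lambda$. Once $c_n\leq1/2$, the inequality $\lambda\leq c_nZ_n(\lambda)$ implies $\lambda\leq8\lambda_0$. So $L_n\leq8\lambda_0$. Together with Step 1, this proves the first inequality of the lemma.

\emph{Step 3: monotone rules.} Let $d_n(\theta)$ be the second-best decision under a solution of \eqref{e:M} at $L_n$. Pass to a subsequence along which $M_n(L_n)$ tends to its limit superior, which we may assume is finite. By \eqref{e:bounds}, $\E|d_n(\theta)|$ is bounded. The nondecreasing functions $d_n$ are therefore uniformly bounded on compact subsets of $(0,1)$. By Helly's theorem, a further subsequence converges pointwise on $(0,1)$ to a nondecreasing function $d_\infty$.

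Suppose that $d_\infty(x')<z<d_\infty(x'')$ for some $z$ and $0<x'<x''<1$. For large $n$, the set $\{\theta:d_n(\theta)\leq z\}$ is a union of messages and is an interval from $0$ to some $x_n\in[x',x'']$. At each of these messages, the receiver gains at most $L_n$ by deviating to $-n$. Thus
\[
L_n\geq\int_0^{x_n}\big[u_R^n(-n,\theta)-u_R^n(d_n(\theta),\theta)\big]\df F\geq-\sqrt n\int_0^{x_n}\phi\,\df F-O(1/n)-\epsilon_n\E|d_n(\theta)|.
\]
Since $\phi$ is nondecreasing, is nonconstant, and has mean zero, $\int_0^x\phi\,\df F$ is negative and bounded away from zero on $[x',x'']$. So $L_n\to\infty$, contradicting Step 2.

Hence $d_\infty$ is constant. By \eqref{e:bounds} and Fatou's lemma, $\limsup_nM_n(L_n)\leq u^0(d_\infty,F)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:iff}]
Only the second part remains. Suppose that $\kappa$ depends on $d$. By continuity, $g(\cdot,s)$ is not affine for some $s\in(0,1)$. Let $d^*=\rho_S(s)$.

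\emph{Step 1: a non-monotone choice between two options.} There are $x<d^*<y$ such that the three corresponding points on the graph of $g(\cdot,s)$ are not collinear, since otherwise this function would be affine. Define
\[
\alpha(\theta)=\frac{g(d^*,\theta)-g(x,\theta)}{g(y,\theta)-g(x,\theta)}\in(0,1)\qquad\text{and}\qquad\alpha_0=\frac{d^*-x}{y-x}.
\]
Then $\alpha(s)\neq\alpha_0$. The relabeling $(d,\theta)\mapsto(-d,1-\theta)$ preserves Assumption~\ref{a:cs} and replaces these two numbers by $1-\alpha(s)$ and $1-\alpha_0$. We may therefore assume that $\alpha(s)<\alpha_0$. Choose an open interval $N\subset(s,1)$ on which $\alpha(\theta)<\alpha_0$.

If $\alpha$ is constant on $N$, let $r$ be its value. Otherwise, let $r$ lie strictly between two of its values on $N$. Let $\hat q$ select $y$ with probability $r$ and $x$ otherwise. As $r<\alpha_0$, the mean $\bar d$ of $\hat q$ is below $d^*$. The function $G(\theta)=u_S(\hat q,\theta)-u_S(d^*,\theta)$ satisfies
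\[
G'(\theta)=\big(g(y,\theta)-g(x,\theta)\big)\big(r-\alpha(\theta)\big).
\]
So $G$ is either constant on $N$ or not monotone on $N$.

In either case there are a price $t$, an open set $A\subset[0,1]$, and states $\theta_1<\theta_2<\theta_3$ in $N$ with two properties. First, $G\geq t$ on $A$ and $G\leq t$ on its complement $A^c$. Second, the three states lie alternately in $A$ and $A^c$, starting with either set, and none is on the boundary of $A$. If $G$ is not monotone, choose the states so that $G(\theta_2)$ is strictly above or strictly below both $G(\theta_1)$ and $G(\theta_3)$. Then let $t$ strictly separate these values, and put $A=\{G>t\}$. If $G$ is constant on $N$, let $t$ be that constant, choose any three states, and add a small interval around $\theta_2$ to $\{G>t\}$.

For every prior, the scheme $\pi$ that assigns $\hat q$ to $A$ and $d^*$ to $A^c$ satisfies \eqref{e:IC}, with $U=\max\{u_S(\hat q,\cdot)-t,\,u_S(d^*,\cdot)\}$.

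\emph{Step 2: the function $h$.} By alternation, two of the three states satisfy $\theta_-<\theta_+$, $\theta_-\in A$, and $\theta_+\in A^c$. Let $H$ be a smooth convex function that vanishes on $(-\infty,x-1]$ and has slope one on $[x,\infty)$. Let $h(d,\theta)=-b(\theta)H(d)$, where $b$ is smooth, positive, and decreasing. Then $h$ is admissible.

Set $b(\theta_+)=\partial u_S(d^*,\theta_+)/\partial d$, which is positive because $\theta_+>s$. Then $d^*$ uniquely maximizes $u^0(\cdot,\theta_+)$. Choose $b(\theta_-)$ so large that
\[
\xi=u^0(\hat q,\theta_-)-u^0(d^*,\theta_-)=G(\theta_-)+b(\theta_-)(d^*-\bar d)>0.
\]

\emph{Step 3: the prior.} First give probability $\eta$ to $\theta_-$ and $1-\eta$ to $\theta_+$. The best constant decision $d_\eta$ for $u^0$ tends to $d^*$ as $\eta\to0$. Its gain over $d^*$ is at most $\eta[u^0(d_\eta,\theta_-)-u^0(d^*,\theta_-)]=o(\eta)$, whereas $\pi$ gains $\eta\xi$. So for small $\eta$,
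\begin{equation}\label{e:gain}
\E_\pi[u^0(q,\theta)]>\max_du^0(d,F).
\end{equation}
This remains true when the third state receives a small positive probability.

Now one of $A$ and $A^c$ carries only $\theta_2$, and the other carries both $\theta_1$ and $\theta_3$. Hence, for large $k$, the difference $\E[\phi|A]-\E[\phi|A^c]$ has strictly opposite signs for $\phi(\theta)=e^{k\theta}$ and $\phi(\theta)=-e^{-k\theta}$. These signs and \eqref{e:gain} persist for all weakly nearby priors, because no atom is on the boundary of $A$ and the best constant decisions lie in a fixed compact set. Fix such a prior $F$ with a strictly positive density.

Some convex combination of the two increasing functions has equal means on $A$ and $A^c$. Subtracting this mean gives a function $\phi$ as required by Lemma~\ref{l:embed}. That lemma and \eqref{e:gain} yield $\oV_n(L_n)>M_n(L_n)$ for large $n$.
\end{proof}

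\begin{proof}[Proof of Proposition~\ref{p:gap}]
Assumption~\ref{a:cs} holds for $u_S$, since $\partial^2u_S/\partial d^2\leq-1$ and
\[
\kappa(d,\theta)=1+\varepsilon(2\theta-1)\frac{d}{\sqrt{1+d^2}}\geq\frac34.
\]
The function $U_0(\theta)=\max_du_S(d,\theta)$ is smooth, with $U_0(0)=0$ and $U_0(1)=1/2$. Let $\hat q$ put equal probabilities on $1/2\pm z$, and let $G=u_S(\hat q,\cdot)-U_0$. Then $G(0)=G(1)$, and $G''=2\varepsilon\int\sqrt{1+d^2}\,\hat q(\df d)-U_0''>0$ for large $z$.

For $t$ slightly below $G(0)$, the set $\{G\leq t\}$ is an interval $[\theta_1,\theta_2]\subset(0,1)$, which expands to $(0,1)$ as $t\uparrow G(0)$. Let $\pi$ assign $\rho_S(\theta)$ to each state in this interval and $\hat q$ to all other states. It satisfies \eqref{e:IC} with $U=\max\{U_0,\,u_S(\hat q,\cdot)-t\}$, and $\E_\pi[u_S(q,\theta)]\to\E[U_0(\theta)]$ as $t\uparrow G(0)$. Choose a smooth nondecreasing $\phi$ with mean zero that is negative below $\theta_1$, zero on $[\theta_1,\theta_2]$, and positive above $\theta_2$. Then $\E[\phi(\theta)|q]=0$.

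Apply Lemma~\ref{l:embed} with $h=0$. By \eqref{e:bounds} and uniform convergence on $J\times[0,1]$, we have $v_{FB}\to\E[U_0(\theta)]$ and $v_{NI}\to\max_du_S(d,F)$. The first limit is strictly larger, since $\rho_S$ is strictly increasing. Taking $t$ close to $G(0)$ and then $n$ large gives both inequalities.

It remains to check (B). The lower bound that \eqref{e:wall} places on $C_n$ grows at most quadratically, so we can take $C_n$ to be a multiple of $|d-\hat d|^3$. Then $|C_n'|\leq|d|\,C_n''$. For large $n$,
\[
|u^n_d|\leq\tfrac32(1+|d|)+|d|\,C_n'',\qquad-u^n_{dd}\geq1+C_n'',\qquad\frac{|\kappa_d|}{\kappa}\leq\tfrac13(1+d^2)^{-3/2}.
\]
Hence $|u^n_d(d,\theta)\kappa_d(d,s)|<-u^n_{dd}(d,\theta)\kappa(d,s)$, so the ratio in (B) has a negative derivative.
\end{proof}

\section{Pooling with General Payoffs}

\begin{proof}[Proof of Proposition~\ref{p:pool}]
Since the receiver is downward-biased, $\rho_*=\min\{\rho_{FB},\rho_+\}$. The high-conflict beliefs form the open set on which $\rho_{FB}>\rho_+$. Fix a solution $\mu$ of \eqref{e:M}.

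\emph{Step 1: if $m\prec m'$ and $m'$ is high-conflict, then so is $m$.} Suppose not. Let $m_t=(1-t)m+tm'$, let $t_1<1$ be the largest $t$ for which $m_t$ is low-conflict, and let $d_1=\rho_{FB}(m_{t_1})$. For $t\geq t_1$, Lemma~\ref{l:basic} gives $d_1\leq\rho_*(m_t)\leq\rho_{FB}(m_t)$. Hence
\[
0\leq u_*(m_t)-u(d_1,m_t)\leq\max_du(d,m_t)-u(d_1,m_t)=o(t-t_1).
\]
So $u_*(m_t)-u(d_1,m_t)$ is nonnegative and has zero value and zero slope at $t_1$. This contradicts its strict concavity on $(t_1,1]$.

In particular, the high-conflict states form an interval that starts at $0$. If this interval is empty, no belief is high-conflict.

\emph{Step 2: every pool of $\mu$ is high-conflict.} Suppose that a pool with upper endpoint $b$ has a low-conflict belief $m$ and decision $d=\rho_{FB}(m)$. Split off a top interval of small probability $\eta$. By Step 1 it is low-conflict, so the gain on it is
\[
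\eta\big[u(\rho_{FB}(b),b)-u(d,b)\big]+o(\eta).
\]
The bracket is positive because $\rho_{FB}(b)>d$. The remaining belief $m'$ is within $O(\eta)$ of $m$ in total variation. So $\rho_*(m')-d=O(\eta)$ by Lemma~\ref{l:basic}, and $u_d(d,m')=O(\eta)$. The payoff on the remainder therefore changes by $O(\eta^2)$. The split is profitable, a contradiction.

\emph{Step 3: the high-conflict messages form at most one pool, up to a null set.} By Step 1, their union is an interval from $0$ to some $\theta_*$, where $\theta_*=0$ if it is empty. Call a state a \emph{cut} if it is not interior to a pool. Suppose that there is a cut $x\in(0,\theta_*)$. Take the message containing some state in $(x,\theta_*)$, and let $Y$ be the union of this message and all lower ones.

Divide $Y$ at finitely many cuts. The belief of each resulting interval is dominated by that of the top message of $Y$. By Step 1 it is high-conflict, as is the segment between the beliefs of any two adjacent intervals. High responsiveness then implies that merging two adjacent intervals strictly raises the joint payoff.

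Now take increasing finite sets of cuts that contain $x$, whose union includes the endpoints of all pools in $Y$ and is dense in the cuts of $Y$. For almost every $\theta\in Y$, the induced beliefs converge weakly to $\mu(\theta)$. Since $u_*$ is bounded and continuous, the payoffs converge to that of $\mu$ on $Y$. So, on $Y$, the rule $\mu$ is no better than the two pools divided at $x$, and these are strictly worse than pooling $Y$. This is a contradiction.

Thus $\mu$ pools $(0,\theta_*)$. By Step 2, all higher states are separated, and by the definition of $\theta_*$ they are low-conflict. So $\theta_*\geq\theta_c$. This settles the case $\theta_c=1$, and Step 1 settles the case $\theta_c=0$.

\emph{Step 4: over-pooling.} Suppose that $\theta_*=\theta_c\in(0,1)$, and let $m$ be the belief of the pool. For $x<\theta_c$, the segment from the prior conditioned on $[0,x]$ to the state $x$ is high-conflict. Letting $x\uparrow\theta_c$ shows that $u_*$ is concave on the segment from $m$ to the state $\theta_c$. It is strictly concave near $m$, because $m$ is high-conflict. So it lies strictly above its chord in the interior of this segment.

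Let $m^\epsilon$ be the prior conditioned on $[\theta_c,\theta_c+\epsilon]$. By continuity, there is $t_0>0$ such that, for all small $\epsilon$ and for $t=t_0$, the belief $(1-t)m+tm^\epsilon$ is high-conflict and
\[
u_*\big((1-t)m+tm^\epsilon\big)>(1-t)u_*(m)+t\int u_*(\theta)\,m^\epsilon(\df\theta).
\]
By Step 1 and high responsiveness, the left side is concave on $[0,t_0]$. The two sides agree at $t=0$, so the inequality holds for all $t\in(0,t_0]$. For small $\epsilon$, this range includes $t=1-F(\theta_c)/F(\theta_c+\epsilon)$. Extending the pool to $\theta_c+\epsilon$ is therefore profitable, a contradiction.
\end{proof}

\end{appendices}

\end{document}
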